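\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Failure of eventual periodicity]{Failure of eventual periodicity for the Korteweg--de Vries equation in the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
It has long been expected that a solution of the Korteweg--de Vries equation on the half-line, driven by a periodic Dirichlet datum, settles into a motion with the period of the forcing. We show that this can fail for a sinusoidal datum and zero initial data. For $u_t+\beta u_x+uu_x+u_{xxx}=0$ with $u(0,t)=A\sin\omega t$, the boundary values $(u_x,u_{xx})(0,t)$ have no periodic limit with this period, even a weak one, if $(2\sqrt3+\eta)\beta^{1/2}\omega^{1/3}\le A\le c_\eta\,\omega^{2/3}$ and $A>0$. For $\beta=0$ this covers all sufficiently small amplitudes. The proof turns the global relation into a radiation condition for the Floquet exponent of the $t$-part of the Lax pair.
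\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35Q53, 37K15, 35B40, 35G31.}

\noindent
{\small{\sc Keywords}: Korteweg--de Vries equation, initial-boundary value problem, eventual periodicity, global relation, Dirichlet-to-Neumann map.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a {\it linear} dispersive equation on the half-line is forced periodically at the boundary, the solution at a fixed point typically splits into a periodic part and a transient which disperses. The same behavior was observed for water waves in the channel experiments of Bona, Pritchard, and Scott \cite{BPS}, and it has become known as {\it eventual periodicity}. Whether it holds for the {\it nonlinear} equations modeling these experiments, and first of all for the Korteweg--de Vries (KdV) equation, is a long-standing question, see \cite{BW,Deift,SWY}.

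The question is also basic for the inverse scattering approach to initial-boundary value problems \cite{Fokas}. In that approach, the initial data are encoded by a nonlinear Fourier transform built from the $x$-part of the Lax pair, and the boundary values by a transform built from the $t$-part. The second transform involves boundary values which are not prescribed. They are tied to the data by the {\it global relation}. Long-time asymptotics can be computed only if the large $t$ behavior of these unknown values is available, and for periodic data one usually assumes that they become periodic too.

In this paper, we show that this assumption can be false for the problem
\begin{equation}\label{kdv}
\begin{cases}
u_t+\beta u_x+uu_x+u_{xxx}=0, & x>0,\ t>0,\\
u(x,0)=u_0(x),\quad u(0,t)=A\,G(\omega t).
\end{cases}
\end{equation}
Here $\beta\ge0$ and $A,\omega>0$. The real data satisfy the following standing assumptions:
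\begin{equation}\label{assump}
\begin{cases}
\text{$G\not\equiv0$ is smooth and $2\pi$-periodic, has mean zero, and $G(0)=0$,}\\
\text{$u_0\in H^3(0,\infty)$, $u_0(0)=0$, and $e^{\sigma x}u_0\in L^2(0,\infty)$ for some $\sigma>0$.}
\end{cases}
\end{equation}
Let $T=2\pi/\omega$ and
$$S=\sum_{j\ge1}j^{-2/3}|\hat G_j|^2,$$
where $\hat G_j$ are the Fourier coefficients of $G$.

\begin{definition}\label{epdef}
The solution of (\ref{kdv}) is {\it eventually periodic} if the sequences $u_x(0,nT+\cdot)$ and $u_{xx}(0,nT+\cdot)$ both converge weakly in $L^2(0,T)$ as $n\to\infty$.
\end{definition}

\begin{theorem}[Failure of eventual periodicity]\label{mainth}
For each $G$ and each $\eta>0$ there is a $c>0$ with the following property. If
\begin{equation}\label{range}
SA^2\ge3(1+\eta)\beta\,\omega^{2/3}\qquad\text{and}\qquad 0<A\le c\,\omega^{2/3},
\end{equation}
then there is no $u_0$ satisfying (\ref{assump}) for which the solution of (\ref{kdv}) is eventually periodic.
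\end{theorem}

For $G=\sin$ we have $S=1/4$. If $\beta=1$, the range (\ref{range}) is nonempty for all large $\omega$ and begins at $A\approx2\sqrt3\,\omega^{1/3}$. If $\beta=0$, it contains all small amplitudes, whatever the frequency and the waveform. The datum $u_0=0$ is allowed. So is any smooth way of switching on the forcing in finite time, because the resulting state can be taken as $u_0$. In the interior, the theorem has the following consequence.

\begin{corollary}\label{cor}
Suppose (\ref{range}) holds. Then either the pair $(u_x,u_{xx})(0,nT+\cdot)$ is unbounded in $L^2(0,T)$, or there is no $\ell>0$ for which $u(\cdot,nT+\cdot)$ converges in $L^2((0,\ell)\times(0,T))$.
\end{corollary}

The steps leading to Theorem \ref{mainth} are as follows:
\begin{itemize}
\item Theorem \ref{tth} controls the solutions of the $t$-part for large $k$.
\item Theorem \ref{xth} counts the solitons produced by an eventually periodic solution, and Theorem \ref{sizeth} shows that weak forcing can only have a small periodic response.
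\item Theorem \ref{wth} gives a radiation condition which every eventually periodic solution must satisfy, at any amplitude.
\item Theorem \ref{rigidth} shows that, for weak forcing, this condition determines the Floquet exponent up to one parameter, which lies in an explicit interval.
\end{itemize}

Eventual periodicity was proved for the linearized KdV equation by Shen, Wu, and Yuan \cite{SWY} and by Bona and Wu \cite{BW}; the former paper also reports numerical support in the nonlinear case. For the nonlinear equation with a damping term and small forcing, it was proved by Bona, Sun, and Zhang \cite{BSZ03}. Constant positive boundary values are known, from numerics and modulation theory, to generate trains of solitons \cite{CXB,MS}. For a recent discussion of regular and irregular behavior in such problems, see \cite{AK}. We know of no earlier proof that periodic forcing of (\ref{kdv}) can fail to have a periodic response.

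Our method comes from the study of the sine-Gordon equation in the quarter plane by Huang and Lenells \cite{HL}. As they do, we examine the transforms of the two parts of the Lax pair side by side. We control the $t$-part for large $k$ using only integrability of its coefficients, and we read the global relation as a constraint on the boundary values. In \cite{HL} the boundary values decay. Here they do not, and we use the global relation on a logarithmic scale. The use of the global relation to test periodic boundary values goes back to work on the nonlinear Schr\"odinger equation \cite{BKS,LF}. The accumulation of eigenvalues under periodic driving was studied for the Toda lattice by Deift, Kriecherbauer, and Venakides \cite{DKV}, and our Floquet exponent is of the type considered by Johnson and Moser \cite{JM}. The new ingredients are:
\begin{enumerate}[$(a)$]
\item A radiation condition which needs only weak convergence of the boundary values, with no rate.
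\item A maximum principle which closes all high spectral gaps of the limiting $t$-part.
\item An a priori bound on the limiting boundary values. It allows us to exclude all periodic responses, and not only small ones.
\end{enumerate}

We point out what is not proved. Theorem \ref{mainth} says nothing below the threshold in (\ref{range}), although Remark \ref{heur} gives a formal reason to expect that the threshold is sharp. We also do not prove that the boundary values stay bounded. Finally, eventual periodicity is sometimes taken to mean only that $u(x,t+T)-u(x,t)\to0$, as in \cite{BW}. This would permit an endless slow drift through periodic states. We rule out convergence, but not such a drift.

\subsection{Notation}
We let $D=\{\re k>0,\ \im k>0\}$, $t_n=2\pi n$, and
$$\|g\|=\sup_{n\ge0}\|g\|_{L^2(t_n,t_{n+1})}.$$
The Fourier coefficients of a $2\pi$-periodic function are $\hat g_j=\frac1{2\pi}\int_0^{2\pi}ge^{-ijt}dt$. The Poisson integral in the upper half-plane is denoted by $\mathcal P$. The value of the constant $C$ may vary from line to line.

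\section{Background}

\subsection{Scaling and balance laws}
Write $u(x,t)=6\omega^{2/3}v(\omega^{1/3}x,\omega t)$. Then
\begin{equation}\label{veq}
v_t+\delta v_x+6vv_x+v_{xxx}=0,\qquad v(0,t)=g_0(t):=\varepsilon G(t),
\end{equation}
where $\delta=\beta\omega^{-2/3}$ and $\varepsilon=A/(6\omega^{2/3})$. Condition (\ref{range}) says that $\varepsilon>0$ is small and
\begin{equation}\label{range2}
(1+\eta)\delta\le12S\varepsilon^2.
\end{equation}
We set $g_1(t)=v_x(0,t)$ and $g_2(t)=v_{xx}(0,t)$.

Problem (\ref{veq}) is globally well-posed in $C([0,\infty);H^3(0,\infty))$, and its solution is a limit in this space of smooth solutions \cite{BSZ02,Fam}. Multiply (\ref{veq}) by $\phi v$, where $\phi$ is a bounded increasing approximation of an exponential weight with $|\phi^{(j)}|\le C\phi$. Gronwall's inequality then shows that an exponentially weighted $L^2$ norm of $v$ stays bounded on bounded time intervals. By interpolation, $v$, $v_x$, and $v_{xx}$ decay exponentially as $x\to\infty$, uniformly on such intervals. Integration by parts gives
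\begin{align}\label{law1}
\frac{d}{dt}\int_0^\infty v^2dx&=2g_0g_2-g_1^2+4g_0^3+\delta g_0^2,\\ \label{law2}
\frac{d}{dt}\int_0^\infty\Big(\frac{v_x^2}2-v^3-\frac{\delta v^2}2\Big)dx&=-g_1g_0'-\frac12\big(g_2+3g_0^2+\delta g_0\big)^2.
\end{align}

\subsection{Lax pair}
Equation (\ref{veq}) expresses the compatibility of
\begin{equation}\label{lax}
\psi_{xx}+(k^2+v)\psi=0,\qquad \psi_t=(4k^2-\delta-2v)\psi_x+v_x\psi.
\end{equation}
At $x=0$, the vector $Y=(Y_1,Y_2)^T=(\psi,\psi_x)^T$ obeys the $t$-part
\begin{equation}\label{tpart}
Y'=VY,\qquad V(t,k)=\begin{pmatrix}g_1&b\\ g_2-b(k^2+g_0)&-g_1\end{pmatrix},\qquad b=4k^2-\delta-2g_0.
\end{equation}
We write $\Omega(k)=4k^3-\delta k$.

\subsection{Spectral functions}
Extend $v(\cdot,t)$ by zero to $x<0$. Let $f(x,t,k)$ be the solution of the first equation in (\ref{lax}) with $f\sim e^{ikx}$ as $x\to\infty$, and let
$$a(k,t)=\frac{ikf(0,t,k)+f_x(0,t,k)}{2ik}$$
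be the inverse transmission coefficient. We use the following classical facts \cite{DT,ZF}. In the upper half-plane, $a(\cdot,t)$ has finitely many zeros $i\kappa_j(t)$, and the numbers $-\kappa_j^2$ are the eigenvalues of $-\partial_x^2-v$ on $\R$. On $\R\setminus\{0\}$, the function $\log|a|$ is even and nonnegative. Moreover,
\begin{equation}\label{disp}
\log|a(k,t)|=\sum_j\log\Big|\frac{k-i\kappa_j}{k+i\kappa_j}\Big|+\mathcal P\big[\log|a(\cdot,t)|\big](k),\qquad\im k>0.
\end{equation}
At $t=t_n$ we have $g_0=0$, so the extended potential belongs to $H^1(\R)$. The Zakharov--Faddeev trace formulas, extended by approximation, then give
\begin{align}\label{trace1}
\int v^2dx&\ge\frac{16}3\sum_j\kappa_j^3+\frac8\pi\int_\R s^2\log|a(s,t_n)|\,ds,\\ \label{trace2}
\int\Big(\frac{v_x^2}2-v^3\Big)dx&\ge-\frac{32}5\sum_j\kappa_j^5.
\end{align}

\begin{lemma}[Global relation]
For $\im k>0$, the function $e^{i\Omega t}f$ solves both equations in (\ref{lax}) in the quarter plane. In particular, $Y(t,k)=e^{i\Omega t}(f,f_x)^T(0,t,k)$ solves (\ref{tpart}), and
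\begin{equation}\label{GR}
ikY_1(t,k)+Y_2(t,k)=2ik\,e^{i\Omega(k)t}a(k,t).
\end{equation}
\end{lemma}

\begin{proof}
By compatibility, (\ref{lax}) has a solution $\psi$ which equals $f$ at $t=0$. As $x\to\infty$, the matrix of the time evolution of $(\psi,\psi_x)^T$ tends to a constant matrix having the eigenvector $(1,ik)^T$ with eigenvalue $i\Omega$. Hence $e^{-ikx}\psi(x,t)\to e^{i\Omega t}$, and this identifies $\psi$ as $e^{i\Omega t}f$.
\end{proof}

\section{Spectral analysis of the $t$-part}

\subsection{Behavior for large $k$}
In the next theorem, $g_1$ and $g_2$ are arbitrary real functions with $\|g_1\|+\|g_2\|<\infty$.

\begin{theorem}[Solutions of the $t$-part for large $k$]\label{tth}
There is a $C>0$, depending only on upper bounds for $\delta$ and $\|g_0\|_{C^1}$, such that the following hold:
\begin{enumerate}[$(a)$]
\item Let $k=i\kappa$ with
\begin{equation}\label{Kdef}
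\kappa\ge K(g_1,g_2):=C\big(1+\|g_1\|^{2/3}+\|g_2\|^{2/5}\big).
\end{equation}
If $Y$ is a real solution of (\ref{tpart}) with $-2\kappa\le Y_2(0)/Y_1(0)\le-\kappa/2$, then $Y_1Y_2<0$ for all $t\ge0$, and $|Y|$ grows exponentially.
\item Let $k$ be real with $k^2\ge1+2\|g_0\|_\infty$. Then the transfer matrix of (\ref{tpart}) over $[0,2\pi]$ has spectral radius at most $\exp C(\|g_1\|+\|g_2\|+\|g_0'\|_\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\vartheta=|k^2+g_0|^{1/2}$ and $Z=(\vartheta^{1/2}Y_1,\vartheta^{-1/2}Y_2)^T$. This $2\pi$-periodic change of variables gives
\begin{equation}\label{Zeq}
Z'=b\vartheta\begin{pmatrix}0&1\\ \mp1&0\end{pmatrix}Z+O(\mathcal E)Z,\qquad \mathcal E=|g_1|+\frac{|g_2|}{\vartheta}+\frac{|g_0'|}{\vartheta^2},
\end{equation}
with the upper sign for real $k$ and the lower sign for imaginary $k$. For real $k$ the leading matrix is skew-symmetric and $\vartheta\ge1$, so $(b)$ follows.

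In case $(a)$ we have $\vartheta\ge\kappa/2$ and $-b\vartheta\ge\kappa^3$. Let $z=(Z_1+Z_2)/(Z_1-Z_2)$, so that $|z(0)|\le1/3$. As long as $|z|\le1$, equation (\ref{Zeq}) yields
$$|z|'\le-2\kappa^3|z|+C\mathcal E,\qquad(\log|Z_1-Z_2|)'\ge\kappa^3-C\mathcal E.$$
By the Cauchy--Schwarz inequality,
$$\int_0^te^{-2\kappa^3(t-s)}\mathcal E(s)\,ds\le C\kappa^{-3/2}\|\mathcal E\|.$$
The right-hand side is as small as we like if the constant in (\ref{Kdef}) is large. Thus $|z|\le1/2$ for all $t$, which implies $Y_1Y_2<0$. The second differential inequality gives the exponential growth.
\end{proof}

\subsection{The periodic limit}
From now on, {\it we assume that the solution is eventually periodic}. We denote the weak limits of $g_1(t_n+\cdot)$ and $g_2(t_n+\cdot)$ by $g_1^*$ and $g_2^*$, and extend them periodically. Weakly convergent sequences are bounded, so $\|g_1\|+\|g_2\|<\infty$. By the {\it limit system} we mean (\ref{tpart}) with $g_1^*,g_2^*$ in place of $g_1,g_2$.

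The matrix $V$ is affine in $(g_1,g_2)$. We can therefore use the Arzel\`a--Ascoli theorem and pass to the limit in the Volterra equation for the fundamental matrix. It follows that the fundamental matrix of (\ref{tpart}) on $[t_n,t_{n+1}]$, normalized at $t_n$, converges to that of the limit system, uniformly in $t$ and locally uniformly in $k$. In particular, the transfer matrices $M_n(k)$ over these intervals converge to the monodromy matrix $M(k)$ of the limit system.

The matrix $M$ is an entire function of $k^2$, is real for real $k^2$, and has determinant one. We put
$$\Delta=\tr M,\qquad\gamma(s)=\frac1{2\pi}\log\big(\text{spectral radius of }M(s)\big)\ \ (s\in\R),\qquad K_*=K(g_1^*,g_2^*).$$
The function $\gamma$ is even, continuous, and nonnegative. It is bounded by Theorem \ref{tth}$(b)$. By Theorem \ref{tth}$(a)$, for $\kappa\ge K_*$ the matrix $M(i\kappa)$ has an exponentially growing orbit which stays in one open quadrant of $\R^2$. Hence
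\begin{equation}\label{Deltabig}
\Delta(i\kappa)>2,\qquad\kappa\ge K_*.
\end{equation}

\section{Spectral analysis of the $x$-part}

Let $N(\kappa,t)$ be the number of indices $j$ with $\kappa_j(t)>\kappa$.

\begin{theorem}[Bound states]\label{xth}
The numbers $\kappa_j(t)$ have the following properties:
\begin{enumerate}[$(a)$]
\item There is a $K_0$ such that $\kappa_j(t)\le K_0$ for all $j$ and all $t\ge0$.
\item $N(0,t_n)=O(n)$ as $n\to\infty$.
\item $N(K_*,t_n)=o(n)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $(f_x/f)(0,0,i\kappa)=-\kappa+O(1/\kappa)$ as $\kappa\to\infty$. So Theorem \ref{tth}$(a)$ applies to the solution in (\ref{GR}) for all large $\kappa$. It gives $-\kappa Y_1+Y_2\ne0$ for all $t$, that is, $a(i\kappa,t)\ne0$. This proves $(a)$.

For $\kappa>0$, let $\theta(x,t)$ be a continuous choice of the polar angle of the real vector $(f,f_x)(x,t,i\kappa)$ in the quarter plane. Its limit as $x\to\infty$ does not depend on $t$. By Sturm's oscillation theorem, $N(\kappa,t)$ is the number of zeros of $f(\cdot,t,i\kappa)$ on $\R$, and at most one of these lies in $x\le0$. Consequently,
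\begin{equation}\label{count}
N(\kappa,t)\le N(0,0)+C+\pi^{-1}|\theta(0,t)-\theta(0,0)|.
\end{equation}
Since $|\theta_t(0,t)|\le C|V(t,i\kappa)|$, the right-hand side is $O(1+t)$ uniformly for $0<\kappa\le K_0$. This proves $(b)$.

Now take $\kappa=K_*$. Let $F_n:\R\to\R$ send the angle of a real solution of (\ref{tpart}) at $t_n$ to its angle at $t_{n+1}$, and let $F$ be the corresponding map for the limit system. These maps are increasing and commute with translation by $\pi$, and $F_n\to F$ uniformly. By Theorem \ref{tth}$(a)$, the map $F$ has a bounded orbit. Hence $|F^m(\theta)-\theta|\le C$ for all $m$ and $\theta$. For fixed $m$, the compositions $F_{n+m-1}\circ\cdots\circ F_n$ converge uniformly to $F^m$. Thus
$$\limsup_{n\to\infty}|\theta(0,t_n)|/n\le C/m$$
for every $m$, and (\ref{count}) gives $(c)$.
\end{proof}

\begin{theorem}[Size of a periodic response]\label{sizeth}
There are constants $\varepsilon_0,C>0$, depending only on $G$, such that if $\varepsilon\le\varepsilon_0$ and $\delta\le12S\varepsilon^2$, then
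$$\|g_1^*\|+\|g_2^*\|\le C\varepsilon,\qquad K_*\le C.$$
\end{theorem}

\begin{proof}
Define
$$X_j^2=\limsup_{n\to\infty}\frac1{t_n}\int_0^{t_n}g_j^2\,dt\quad(j=1,2),\qquad L=\limsup_{n\to\infty}\frac1{t_n}\int_0^\infty v(x,t_n)^2dx.$$
The numbers $X_j$ are finite, and $\|g_j^*\|^2\le2\pi X_j^2$ by weak lower semicontinuity. Integrating (\ref{law1}), we find
\begin{equation}\label{est1}
L+X_1^2\le C(\varepsilon X_2+\varepsilon^3).
\end{equation}
Together with (\ref{Kdef}), this gives $K_*^2\le C(1+X_2^{4/5})$. By Theorem \ref{xth} and (\ref{trace1}),
$$\sum_j\kappa_j(t_n)^5\le K_*^2\sum_j\kappa_j(t_n)^3+K_0^5N(K_*,t_n)\le\frac3{16}K_*^2\int_0^\infty v(x,t_n)^2dx+o(n).$$
We integrate (\ref{law2}) and use (\ref{trace2}), the last estimate, and (\ref{est1}). The result is
\begin{align*}
X_2^2&\le C\big(K_*^2L+\varepsilon X_1+\varepsilon^4\big)\\
&\le C\big((1+X_2^{4/5})(\varepsilon X_2+\varepsilon^3)+\varepsilon^{3/2}X_2^{1/2}+\varepsilon^{5/2}\big).
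\end{align*}
If $X_2\ge1$, this implies $X_2^2\le C\varepsilon X_2^{9/5}$, which is impossible for small $\varepsilon$. Hence $X_2\le1$, and the same inequality then gives $X_2\le C\varepsilon$. The bounds on $X_1$ and $K_*$ follow.
\end{proof}

\section{The Floquet exponent}

\subsection{A radiation condition}
The next theorem requires no restriction on $\varepsilon>0$ or $\delta\ge0$.

\begin{theorem}[Properties of the Floquet exponent]\label{wth}
There are a function $w$, analytic in $D$ and continuous in $\bar D$, and a finite positive measure $\rho$ on $[0,K_*]$, with the following properties:
\begin{enumerate}[$(a)$]
\item For $k\in D$, the number $e^{2\pi w(k)}$ is an eigenvalue of $M(k)$. It has an eigenvector $e=(e_1,e_2)^T$ which is analytic in $D$ and satisfies $ike_1+e_2=1$. In particular, $\Delta=2\cosh2\pi w$ in $\bar D$.
\item With the branch of the logarithm that vanishes at $k=\infty$,
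\begin{equation}\label{wrep}
w(k)=i\Omega(k)+\int\log\frac{k-i\kappa}{k+i\kappa}\,d\rho(\kappa)+\frac1{\pi i}\int_\R\frac{\gamma(s)}{s-k}\,ds,\qquad k\in D.
\end{equation}
\item $\re w(s)=\gamma(s)\ge0$ for $s>0$. The function $\kappa\mapsto\im w(i\kappa)$ is nondecreasing on $(0,\infty)$ and vanishes for $\kappa\ge K_*$.
\item There is an absolute constant $C_0$ such that $\gamma(s)=0$ for $|s|\ge2s_0$ whenever $s_0>0$ and $s_0(12s_0^2-\delta)>C_0\sup\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We divide the argument into three lemmas.

\begin{lemma}\label{mulemma}
$M$ has an eigenvalue $\mu$ and an eigenvector $e$, both analytic in $D$, with $ike_1+e_2=1$. The function $\mu$ extends continuously to $\bar D$, and
\begin{equation}\label{growth}
\frac1{2\pi}\log|\mu(k)|=-\im\Omega(k)+\lim_{n\to\infty}\frac{\log|a(k,t_n)|}{t_n},\qquad k\in D.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
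Let $Y$ be the solution in (\ref{GR}). Put $\alpha_n=(ikY_1+Y_2)(t_n,k)$ and $e^{(n)}=Y(t_n,k)/\alpha_n$. For $k\in D$,
$$\im(\bar ff_x)\big|_{x=0}=\im(k^2)\int_0^\infty|f|^2dx>0,$$
so $\im(Y_2/Y_1)>0$. Hence $\alpha_n\ne0$, $|e^{(n)}_1|\le1/\re k$, and $e^{(n)}_2=1-ike^{(n)}_1$. Thus the analytic functions $e^{(n)}$ are locally bounded in $D$.

By (\ref{Deltabig}), the eigenvalues of $M(k)$ have different moduli on a nonempty open subset of $D$. For such $k$, the direction of $Y(t_n,k)$ converges, by Poincar\'e's theorem on asymptotically constant recurrences. Indeed, consider the ratio of the subdominant to the dominant component in an eigenbasis of $M$. Either it tends to infinity, or it is bounded along a subsequence, in which case $M_n\to M$ forces it to tend to zero. By Vitali's theorem, $e^{(n)}$ therefore converges locally uniformly in $D$ to an analytic function $e$.

We have $M_ne^{(n)}=(\alpha_{n+1}/\alpha_n)e^{(n+1)}$ and $\alpha_{n+1}/\alpha_n=(ik,1)M_ne^{(n)}$. So $\alpha_{n+1}/\alpha_n$ converges to an analytic function $\mu$ with $Me=\mu e$. Now (\ref{growth}) follows from (\ref{GR}). Finally, the cluster set of $\mu$ at a boundary point of $D$ is connected and consists of eigenvalues of $M$ at that point. It is thus a single point.
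\hfill$\bigtriangledown$\medskip

\begin{lemma}
Properties $(a)$--$(c)$ hold.
\end{lemma}

\noindent{\it Proof.}
Consider the positive measures
$$\rho_n=t_n^{-1}\sum_j\delta_{\kappa_j(t_n)},\qquad d\nu_n=t_n^{-1}\log|a(s,t_n)|\,ds.$$
By Theorem \ref{xth}, a subsequence of $\rho_n$ converges weakly on $[0,K_0]$ to a finite measure $\rho$ supported in $[0,K_*]$. Equations (\ref{disp}) and (\ref{growth}), taken at one point of $D$, show that $\int(1+s^2)^{-1}d\nu_n$ is bounded. By (\ref{law1}) and (\ref{trace1}), $\int s^2d\nu_n$ is bounded too. So the $\nu_n$ have bounded mass and are tight, and a further subsequence converges weakly to a finite even measure $\nu$.

Define $w$ by (\ref{wrep}) with $d\nu$ in place of $\gamma\,ds$. Then (\ref{disp}) and (\ref{growth}) give $|\mu|=|e^{2\pi w}|$ in $D$. At $k=i\kappa$ with $\kappa>K_*$, the value of $w$ is real, and $\mu>0$ by (\ref{Deltabig}). Hence $\mu=e^{2\pi w}$. This proves $(a)$ and the continuity of $w$ in $\bar D$.

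We next identify $\nu$. We have
\begin{equation}\label{Rew}
\re w+\im\Omega=\int\log\Big|\frac{k-i\kappa}{k+i\kappa}\Big|\,d\rho(\kappa)+\mathcal P[\nu].
\end{equation}
As $k\to s>0$, both $\im\Omega$ and the integral against $\rho$ tend to zero. So $\mathcal P[\nu]$ has the continuous boundary values $\re w$ on $(0,\infty)$, and $\re w$ is the density of $\nu$ there. In particular $\re w\ge0$. Since $|\re w|=\gamma$ by $(a)$, we get $\re w=\gamma$. The measure $\nu$ has no atom at $0$, because all the other terms in (\ref{Rew}) stay bounded as $k\to0$ along the ray $\arg k=\pi/4$. Thus $d\nu=\gamma\,ds$, which proves $(b)$.

Finally, letting $k\to i\kappa$ from within $D$ in (\ref{wrep}) gives
$$\im w(i\kappa)=-\pi\rho((\kappa,\infty))$$
whenever $\kappa>0$ is not an atom of $\rho$. Since $w$ is continuous, this completes the proof of $(c)$.
\hfill$\bigtriangledown$\medskip

\begin{lemma}
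Property $(d)$ holds.
\end{lemma}

\noindent{\it Proof.}
Fix an even function $\chi\in C_c^\infty(-2,2)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$. Put $\phi(s)=\chi(s/s_0)\sup\gamma$ and write $k=s+iy$. On the real axis,
$$|\partial_y\mathcal P[\phi]|\le C_0s_0^{-1}\sup\gamma,$$
where $C_0$ depends only on $\chi$. It suffices to show that $\gamma\le\phi$.

Suppose not. Since $\gamma$ is bounded, for each small $\tau>0$ the function $\gamma-\phi-\tau\log|\cdot+i|$ attains a positive maximum $m$ on $\R$. It does so at a point $s_1>s_0$ with $\gamma(s_1)>0$. The integral against $\rho$ in (\ref{Rew}) is nonpositive, so
$$\re w+\im\Omega\le\mathcal P[\gamma]\le\mathcal P[\phi]+\tau\log|k+i|+m\qquad\text{in }D,$$
and the two extreme sides are equal at $k=s_1$.

Since $|\Delta(s_1)|>2$, the eigenvalue $\mu$ continues analytically across $\R$ near $s_1$ and is real on $\R$. Hence $\im w$ is constant on $\R$ near $s_1$, and $\partial_y\re w(s_1)=0$. Comparing normal derivatives at $s_1$, we obtain
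$$12s_0^2-\delta\le\Omega'(s_1)\le C_0s_0^{-1}\sup\gamma+\tau.$$
For small $\tau$ this contradicts the hypothesis of $(d)$. The lemma, and with it the theorem, is proved.
\end{proof}

\subsection{Weak forcing}
In the rest of the paper we assume (\ref{range2}) and take $\varepsilon$ small. All implied constants, and the required smallness of $\varepsilon$, depend only on $G$ and $\eta$, unless otherwise indicated. We also regard $w$ as a function of $\lambda=k^2$ in the closed upper half-plane.

\begin{theorem}[Rigidity of the Floquet exponent]\label{rigidth}
If $\varepsilon$ is small enough, there is a real number $h$ with $|h|\le\delta/6$ such that
\begin{equation}\label{wexact}
w=i\sqrt{\lambda+h}\,(4\lambda-\delta-2h).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{sizeth}, on compact sets of $k$ the matrix $M(k)$ differs by $O(\varepsilon)$ from the monodromy matrix for $g_0=g_1=g_2=\delta=0$. The latter has the eigenvalues $e^{\pm8\pi ik^3}$. Combining this with Theorem \ref{tth}$(b)$, we see that $\sup\gamma\to0$ as $\varepsilon\to0$. Theorem \ref{wth}$(d)$ with $s_0=1/8$ then gives
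\begin{equation}\label{closed}
\gamma(s)=0,\qquad|s|\ge1/4.
\end{equation}

We claim that $w^2$ is real for all real $\lambda$. For $\lambda\ge1/16$ we have $\re w=0$ by (\ref{closed}). For $\lambda\le-K_*^2$ we have $\im w=0$. On the interval $[-K_*^2,1/16]$, whose length is bounded by Theorem \ref{sizeth},
$$\Delta=2\cos(8\pi k^3)+O(\varepsilon)>0.$$
Since $\Delta=2\cosh2\pi w$, the continuous function $\im w$ cannot reach $\pm1/2$ on this interval. As $\Delta$ is real, at each point we have either $\re w=0$ or $\im w\in\frac12\Z$, and the latter now means $\im w=0$. This proves the claim.

By Schwarz reflection, $w^2$ is an entire function of $\lambda$. By (\ref{wrep}) and (\ref{closed}), $w=i\Omega+O(1/k)$ as $k\to\infty$. Hence $w^2=-16\lambda^3+8\delta\lambda^2+O(\lambda)$ is a real cubic polynomial. A nonreal root of it would be simple, and so would give a branch point of $w$ in the upper half-plane. Therefore, with principal square roots,
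$$w=4i\prod_{j=1}^3\sqrt{\lambda-\lambda_j},\qquad\lambda_1\le\lambda_2\le\lambda_3,\qquad\lambda_1+\lambda_2+\lambda_3=\delta/2.$$
Suppose $\lambda_2<\lambda_3$. Then $\lambda_3>\delta/6\ge0$ and $w<0$ on $(\lambda_2,\lambda_3)$, contrary to Theorem \ref{wth}$(c)$. So $\lambda_2=\lambda_3$, and (\ref{wexact}) holds with $h=-\lambda_1\ge-\delta/6$.

For $\lambda>-h$, the derivative of $\im w$ with respect to $\lambda$ has the sign of $\lambda-(\delta/12-h/2)$. If $h>\delta/6$, then $\im w$ is strictly increasing on the nonempty interval $(\delta/12-h/2,0)$. But Theorem \ref{wth}$(c)$ says that $\im w$ is nonincreasing in $\lambda$ on $(-\infty,0)$. Hence $h\le\delta/6$.
\end{proof}

\section{Proof of the main theorem}

We first determine the oscillating part of $g_1^*$ to leading order.

\begin{lemma}[Linear response]\label{linlemma}
For each fixed $j\ge1$,
$$(\widehat{g_1^*})_j=-j^{1/3}e^{i\pi/6}\,(\widehat{g_0})_j+O(\varepsilon^2),$$
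where the implied constant may depend on $j$.
\end{lemma}

\begin{proof}
Let $B(k)$ be the matrix of $M(k)$ in the basis $(1,ik)^T$, $(1,-ik)^T$. In this basis the coefficient matrix of the limit system is $\operatorname{diag}(4ik^3,-4ik^3)+E$. By Theorem \ref{sizeth} and (\ref{range2}), $E=O(\varepsilon)$ in $L^2(0,2\pi)$, and
$$E_{21}=-\frac1{2ik}\big(g_2^*-2ikg_1^*+(2ik)^2g_0\big)+O(\varepsilon^2).$$
Iteration of the Volterra equation gives, uniformly on compact subsets of $\C\setminus\{0\}$,
\begin{equation}\label{Bexp}
\begin{split}
B&=\operatorname{diag}(e^{8\pi ik^3},e^{-8\pi ik^3})+O(\varepsilon),\\
B_{21}&=e^{-8\pi ik^3}\int_0^{2\pi}e^{8ik^3t}E_{21}\,dt+O(\varepsilon^2).
\end{split}
\end{equation}
We show that $B_{21}=O(\varepsilon^2)$ at the two points $k_1=\frac12j^{1/3}e^{i\pi/3}$ and $k_2=\frac12j^{1/3}$.

Consider $k_1\in D$. In the new basis, the eigenvector $e$ is proportional to $(1,z)^T$, where $z=ike_1-e_2$ is analytic in $D$. Thus
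$$B_{21}=(e^{2\pi w}-B_{22})z.$$
By Theorem \ref{rigidth} and (\ref{Bexp}), $e^{2\pi w}-B_{22}=2i\sin(8\pi k^3)+O(\varepsilon)$ near $k_1$. This is bounded away from zero on a small fixed circle around $k_1$. So $z=O(\varepsilon)$ on that circle, and hence at $k_1$ by the maximum principle. Since $\sin(8\pi k_1^3)=0$, we get $B_{21}(k_1)=O(\varepsilon^2)$.

Consider $k_2\ge1/2$. For real $k$ we have $B_{22}=\overline{B_{11}}$ and $|B_{11}|^2-|B_{21}|^2=1$. By (\ref{Bexp}), $\im B_{11}$ vanishes at some real point $k'=k_2+O(\varepsilon)$. There,
$$|\Delta|=2(1+|B_{21}|^2)^{1/2}.$$
But $|\Delta(k')|\le2$ by (\ref{closed}), so $B_{21}(k')=0$. Cauchy's estimate gives $\partial_kB_{21}=O(\varepsilon)$ near $k_2$, and thus $B_{21}(k_2)=O(\varepsilon^2)$.

We have $8k_1^3=-j$ and $8k_2^3=j$. We insert the two estimates into (\ref{Bexp}) and take the complex conjugate of the relation obtained at $k_2$. This gives
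$$(\widehat{g_2^*})_j-\zeta\,(\widehat{g_1^*})_j+\zeta^2(\widehat{g_0})_j=O(\varepsilon^2)$$
for both $\zeta=\zeta_1:=j^{1/3}e^{5\pi i/6}$ and $\zeta=\zeta_2:=-ij^{1/3}$. Subtracting the two relations and using $\zeta_1+\zeta_2=-j^{1/3}e^{i\pi/6}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Suppose that the solution is eventually periodic. Let $\Gamma$ be the periodic primitive of $g_0$ with mean zero, and let $\tau$ be a zero of $\Gamma$. Let $\tilde M(\lambda)$ be the transfer matrix of the limit system over $[\tau,\tau+2\pi]$. It is conjugate to $M$.

For $0\le\lambda\le5S\varepsilon^2$, the coefficient matrix is $O(\varepsilon)$ in $L^1(\tau,\tau+2\pi)$, and $b=-2g_0+O(\varepsilon^2)$. Two iterations of the Volterra equation give
\begin{align*}
\tilde M_{12}&=\int_\tau^{\tau+2\pi}b\,dt+\iint_{\tau<s<t<\tau+2\pi}\big(g_1^*(t)b(s)-b(t)g_1^*(s)\big)ds\,dt+O(\varepsilon^3)\\
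&=2\pi(4\lambda-\delta)-4\int_0^{2\pi}g_1^*\Gamma\,dt+O(\varepsilon^3).
\end{align*}
We have $\hat\Gamma_0=0$ and $\hat\Gamma_j=\varepsilon\hat G_j/(ij)$ for $j\ne0$. We apply Parseval's identity. For the modes $|j|\le J$ we use Lemma \ref{linlemma}, and for the others we use the Cauchy--Schwarz inequality and $\|g_1^*\|\le C\varepsilon$. Since $\re(-ie^{i\pi/6})=1/2$, this gives
$$\frac1{2\pi}\int_0^{2\pi}g_1^*\Gamma\,dt=\varepsilon^2\sum_{j=1}^Jj^{-2/3}|\hat G_j|^2+O_J(\varepsilon^3)+O(\varepsilon^2/J).$$
Taking first $J$ large and then $\varepsilon$ small, we conclude that
$$\frac{\tilde M_{12}(\lambda)}{2\pi}=4\lambda-\delta-4S\varepsilon^2+o(\varepsilon^2)\qquad\text{as }\varepsilon\to0,$$
uniformly for $0\le\lambda\le5S\varepsilon^2$, with an error bound depending only on $G$.

By (\ref{range2}), for small $\varepsilon$ this expression is negative at $\lambda=\delta/3$ and positive at $\lambda=5S\varepsilon^2$. So $\tilde M_{12}(\lambda_0)=0$ for some $\lambda_0\in(\delta/3,5S\varepsilon^2)$. The matrix $\tilde M(\lambda_0)$ is then real and triangular with determinant one. Hence $|\Delta|\ge2$ at $\lambda_0$.

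On the other hand, $\lambda_0>\delta/3$ and $|h|\le\delta/6$ imply that $\lambda_0+h>0$ and $4\lambda_0-\delta-2h>0$. By Theorem \ref{rigidth}, $w(\lambda_0)=i\xi$ with $0<\xi\le C\varepsilon^3$. Thus $|\Delta|=2|\cos2\pi\xi|<2$ at $\lambda_0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that both alternatives fail. Multiply (\ref{veq}) by $\phi(x)\chi(t-t_n)$, where $\chi\in C_c^\infty(0,2\pi)$ and $\phi$ is smooth and supported in a small interval $[0,\ell')$. Integration by parts expresses
$$\int_0^{2\pi}\chi(t)\big(\phi(0)g_2-\phi'(0)g_1\big)(t_n+t)\,dt$$
through $g_0$ and integrals of $v$ and $v^2$ against fixed smooth functions. These integrals converge as $n\to\infty$. Since $\phi(0)$ and $\phi'(0)$ are arbitrary, $g_1(t_n+\cdot)$ and $g_2(t_n+\cdot)$ converge as distributions. Being bounded in $L^2$, they converge weakly in $L^2$. This contradicts Theorem \ref{mainth}.
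\end{proof}

\begin{remark}
The first condition in (\ref{range}) is unchanged if $G(t)$ and $\omega$ are replaced by $G(mt)$ and $\omega/m$, where $m\ge1$ is an integer. So for each fixed $m$, after decreasing $c$, Theorem \ref{mainth} also excludes a response of period $mT$.
\end{remark}

\begin{remark}\label{heur}
The following formal picture is not used in the proofs, but it explains the threshold. For large $\omega$, the oscillation $A\sin\omega t$ is confined to a boundary layer, in which its mean square is $\frac12A^2e^{-\sqrt3\,\omega^{1/3}x}$. By the time average of (\ref{kdv}), the mean of $u$ rises across this layer by $A^2/(12\omega^{2/3})$. The forcing thus acts like a constant boundary value of this size, and launches an undular bore. The trailing edge of the bore moves with velocity $\beta-A^2/(12\omega^{2/3})$. Below the threshold, the bore travels away. Above it, the bore stays attached to the boundary and should keep shedding solitons at a rate much lower than one per period.
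\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} D. C. Antonopoulou and S. Kamvissis, Lax pairs: integrable, less integrable and nonintegrable systems, arXiv:2603.09224.

\bibitem{BPS} J. L. Bona, W. G. Pritchard, and L. R. Scott, An evaluation of a model equation for water waves, {\it Philos. Trans. Roy. Soc. London Ser. A} {\bf 302} (1981), 457--510.

\bibitem{BSZ02} J. L. Bona, S.-M. Sun, and B.-Y. Zhang, A non-homogeneous boundary-value problem for the Korteweg--de Vries equation in a quarter plane, {\it Trans. Amer. Math. Soc.} {\bf 354} (2002), 427--490.

\bibitem{BSZ03} J. L. Bona, S.-M. Sun, and B.-Y. Zhang, Forced oscillations of a damped Korteweg--de Vries equation in a quarter plane, {\it Commun. Contemp. Math.} {\bf 5} (2003), 369--400.

\bibitem{BW} J. L. Bona and J. Wu, Temporal growth and eventual periodicity for dispersive wave equations in a quarter plane, {\it Discrete Contin. Dyn. Syst.} {\bf 23} (2009), 1141--1168.

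\bibitem{BKS} A. Boutet de Monvel, V. Kotlyarov, and D. Shepelsky, Decaying long-time asymptotics for the focusing NLS equation with periodic boundary condition, {\it Int. Math. Res. Not.} (2009), 547--577.

\bibitem{CXB} C. K. Chu, L. W. Xiang, and Y. Baransky, Solitary waves induced by boundary motion, {\it Comm. Pure Appl. Math.} {\bf 36} (1983), 495--504.

\bibitem{Deift} P. Deift, Some open problems in random matrix theory and the theory of integrable systems, {\it Contemp. Math.} {\bf 458} (2008), 419--430.

\bibitem{DKV} P. Deift, T. Kriecherbauer, and S. Venakides, Forced lattice vibrations, I and II, {\it Comm. Pure Appl. Math.} {\bf 48} (1995), 1187--1249 and 1251--1298.

\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, {\it Comm. Pure Appl. Math.} {\bf 32} (1979), 121--251.

\bibitem{Fam} A. V. Faminskii, An initial boundary-value problem in a half-strip for the Korteweg--de Vries equation in fractional-order Sobolev spaces, {\it Comm. Partial Differential Equations} {\bf 29} (2004), 1653--1695.

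\bibitem{Fokas} A. S. Fokas, Integrable nonlinear evolution equations on the half-line, {\it Comm. Math. Phys.} {\bf 230} (2002), 1--39.

\bibitem{HL} L. Huang and J. Lenells, Nonlinear Fourier transforms for the sine-Gordon equation in the quarter plane, arXiv:1710.01184.

\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost periodic potentials, {\it Comm. Math. Phys.} {\bf 84} (1982), 403--438.

\bibitem{LF} J. Lenells and A. S. Fokas, The nonlinear Schr\"odinger equation with $t$-periodic data: I. Exact results, {\it Proc. R. Soc. A} {\bf 471} (2015), 20140925.

\bibitem{MS} T. R. Marchant and N. F. Smyth, Initial-boundary value problems for the Korteweg--de Vries equation, {\it IMA J. Appl. Math.} {\bf 47} (1991), 247--264.

\bibitem{SWY} J. Shen, J. Wu, and J.-M. Yuan, Eventual periodicity for the KdV equation on a half-line, {\it Phys. D} {\bf 227} (2007), 105--119.

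\bibitem{ZF} V. E. Zakharov and L. D. Faddeev, Korteweg--de Vries equation: a completely integrable Hamiltonian system, {\it Funct. Anal. Appl.} {\bf 5} (1971), 280--287.

\end{thebibliography}

\end{document}
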